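# Soft inclusions of arbitrary size and shape: homogenization of semilinear, Bellman and planar Isaacs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Yoo homogenized semilinear nondivergence equations with an oblique condition on sufficiently small periodic balls, assuming a compatibility condition. We remove the smallness assumption, allow any smooth connected periodic medium, obtain the optimal rate, and show that compatibility is necessary. We extend the theorem to convex fully nonlinear operators in all dimensions and to nonconvex operators in the plane. In the nonconvex case the effective diffusion can depend on the direction of the gradient, and homogenization can fail if the operator is only Lipschitz.

## 1. Setting and results

We study

$$
\begin{cases}
F(D^2u_\varepsilon,x/\varepsilon)+c(u_\varepsilon,x,x/\varepsilon)=0&\text{in }\Omega\cap\varepsilon U,\\
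b(x/\varepsilon)\cdot Du_\varepsilon=0&\text{on }\Omega\cap\varepsilon\partial U,\\
u_\varepsilon=g&\text{on }\partial\Omega\cap\varepsilon\overline U.
\end{cases}\tag{$P_\varepsilon$}
$$

Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le1\le\Lambda$. The following assumptions hold throughout.

1. $U\subsetneq\mathbb R^n$ is open, connected, $\mathbb Z^n$-periodic and of class $C^{2,\alpha}$, with outer normal $\nu$. Put $Y=\overline U/\mathbb Z^n$. The field $b\in C^{1,\alpha}(\partial Y)$ satisfies $b\cdot\nu>0$.
2. $F(M,y)$ is periodic in $y$ and positively $1$-homogeneous in $M$, with
$$\mathcal M^-(M-N)\le F(M,y)-F(N,y)\le\mathcal M^+(M-N),$$
$$|F(M,y)-F(M,y')|\le C|M||y-y'|^\alpha.$$
Either $F$ is convex or concave in $M$, or $n=2$.
3. $c\in C(\mathbb R\times\overline\Omega\times Y)$ is nonincreasing in its first variable, and $g\in C(\partial\Omega)$.
4. $\Omega$ is bounded and open, and $\limsup_{r\to0}r^{-n}|B_r(x)\setminus\overline\Omega|>0$ for every $x\in\partial\Omega$.

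Put $\Omega_\varepsilon=\overline\Omega\cap\varepsilon\overline U$. Viscosity solutions on $\Omega_\varepsilon$ are defined, and shown to exist, in Section 3. The results apply to any choice of solutions. Uniform convergence means $\sup_{\Omega_\varepsilon}|u_\varepsilon-u|\to0$.

For each $p\in\mathbb R^n$ there is a unique constant $H(p)$ for which

$$
F(D^2\phi_p,y)=H(p)\ \text{ in }U,\qquad b\cdot D\phi_p=0\ \text{ on }\partial U\tag{1}
$$

has a solution $\phi_p=p\cdot y+\chi_p$ with $\chi_p$ periodic (Section 2). The **compatibility condition** is $H\equiv0$. For linear $F$ this is the condition of [LY], imposed only for the given $U$.

### Previous results

Lee and Yoo [LY] treat $F=a(y):M$, with holes that are balls of radius $\mathfrak a$. Their main theorem gives uniform convergence, without a rate, under three hypotheses:

- compatibility;
- uniform boundedness of $u_\varepsilon$, and equality of its relaxed limits on $\partial\Omega$;
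- smallness of $\mathfrak a$.

They verify the second hypothesis under an exterior sphere condition. They remove the third only for the Laplacian with the Neumann condition. I know of no later improvement for this problem.

Among related problems, general holes can be treated by energy methods for equations in divergence form [JKO, WXZ]. Without holes, linear equations with a large centered drift homogenize at rate $O(\varepsilon)$ [BLP, JZ]. Fully nonlinear equations without holes are treated in [E, KL, ST]; there $\chi_p=0$, so the singular term $\varepsilon^{-1}D^2\phi_p$ is absent. Oscillating oblique conditions on an outer boundary are studied in [CK]. Gradient-dependent diffusions arise as limits of lattice schemes in [CS].

### New results

**Theorem A.** Let $F$ be convex or concave, for example linear, and let $H\equiv0$.

(i) There is a continuous, uniformly elliptic $\overline F$ such that $u_\varepsilon$ converges uniformly to the unique viscosity solution $u\in C(\overline\Omega)$ of
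$$\overline F(D^2u,u,x)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.$$

(ii) Let $0<\sigma\le1$. Suppose that $c$ is locally $C^{0,\sigma}$ in $(r,x)$, uniformly in $y$, and that $u$ extends to a function in $C^{2,\sigma}(\mathbb R^n)$. Then $\sup_{\Omega_\varepsilon}|u_\varepsilon-u|\le C\varepsilon^\sigma$ for small $\varepsilon$.

(iii) If $c=0$ and $g=p\cdot x$ with $b\cdot p\not\equiv0$, then $\liminf_{\varepsilon\to0}\varepsilon^{-1}\sup_{\Omega_\varepsilon}|u_\varepsilon-u|>0$. So the rate $O(\varepsilon)$ is optimal for every such $F,U,b$.

For linear $F$, Schauder theory makes (ii) applicable with $\sigma=1$ whenever $\partial\Omega$ and $g$ are smooth and $c$ is smooth in $(r,x)$.

**Theorem B.** Let $n=2$ and $H\equiv0$. Let $c=c(r,x)$ be strictly decreasing in $r$. No convexity is assumed.

(i) Suppose each $F(\cdot,y)$ is $C^1$ away from $0$. There is a continuous, positively $0$-homogeneous, positive definite matrix field $\bar a$ on $\mathbb R^2\setminus\{0\}$ such that $u_\varepsilon$ converges uniformly to the unique viscosity solution of
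$$\bar a(Du):D^2u+c(u,x)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.\tag{2}$$

(ii) The field $\bar a$ can be nonconstant.

(iii) Without the $C^1$ assumption, $u_\varepsilon$ can have two different subsequential limits. This occurs even for $F=F(M)$, circular holes and $b=\nu$.

As usual for singular equations, (2) is tested at contact points where $D\psi\ne0$, and at those where $D\psi=0$ and $D^2\psi=0$. In the latter case the second-order term is read as $0$.

Compatibility is automatic under the symmetry
$$U=-U,\qquad b(-y)=-b(y),\qquad F(-M,-y)=-F(M,y).$$
Indeed, $-\phi_p(-y)$ then solves (1) with constant $-H(p)$. So Theorem B covers, for example, $F(M)=\operatorname{tr}M+\delta M_{12}^3/|M|^2$ for small $\delta$, with the Neumann condition on discs of any radius below $1/2$.

**Theorem C.** Let $H\not\equiv0$.

(i) If $\partial\Omega$ is $C^1$, there is a quadratic polynomial $g$ such that no sequence $u_{\varepsilon_j}$ with $\varepsilon_j\to0$ converges uniformly to a continuous function with boundary values $g$.

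(ii) Let $F$ be linear, so that $H(p)=\beta\cdot p$, and let $g$ be arbitrary. For $x\in\Omega$ put $\tau(x)=\min\{t>0:x+t\beta\notin\Omega\}$. If also $\tau(x)=\inf\{t>0:x+t\beta\notin\overline\Omega\}$, then
$$u_\varepsilon(x_\varepsilon)\to g(x+\tau(x)\beta)\quad\text{whenever }\Omega_\varepsilon\ni x_\varepsilon\to x.$$
For convex $\Omega$, this convergence is locally uniform in $\Omega$.

Thus the second and third hypotheses of Lee and Yoo can be deleted, and the first is necessary. Operators that are neither convex nor concave in dimensions $n\ge3$ are not treated here.

The main new steps are Proposition 6, which obtains large-scale ellipticity from connectedness even when $p\mapsto\phi_p$ is only Lipschitz, and the blow-up argument of Lemma 8. They build on Evans's perturbed test functions and the relaxed limits of Barles and Perthame. Using first correctors as coordinates is classical in the linear theory.

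## 2. Cell problems

Call a measurable symmetric matrix field $a$ *admissible* if $\lambda I\le a\le\Lambda I$. Every difference $F(M(y),y)-F(N(y),y)$ equals $a:(M-N)$ for some admissible $a$.

Besides the standard theory in [GT, CC, CIL], we use two known results.

**(S) Oblique Schauder estimate** ([Sa]; see also [LZ] and [BSR, §7]). Let $G(M,y)$ be convex and uniformly elliptic, with $|G(0,y)|\le C_0$ and
$$|G(M,y)-G(M,y')|\le C_0(1+|M|)|y-y'|^{\alpha'},$$
where $\alpha'\le\alpha$ is sufficiently small. Then classical solutions of $G(D^2w,y)=0$, $b\cdot Dw=0$ are bounded in $C^{2,\alpha'}(Y)$ in terms of the data and $\|w\|_\infty$.

**(P) Planar theory** ([GT, Ch. 12], [AIM]). For $n=2$ there is $q>2$, depending only on the ellipticity constants, for which interior $W^{2,q}$ estimates hold with measurable coefficients. If $a:D^2w=0$, then $w_{y_1}-iw_{y_2}$ is quasiregular. Hence, on a connected set, either $w$ is affine or $D^2w\neq0$ almost everywhere.

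Fix $q>n$, sufficiently close to $2$ if $n=2$. Fix $y_*\in\partial Y$, and set
$$X=\{w\in W^{2,q}(Y):b\cdot Dw=0\text{ on }\partial Y\}.$$

For each $h\in C^{1,\alpha}(\partial Y)$, the trace theorem gives $\zeta\in C^{2,\alpha}(Y)$ with $\zeta=0$ and $b\cdot D\zeta=h$ on $\partial Y$. Let $\omega$ be such a function for $h=1$. Let $\zeta_p$ be one for $h=-b\cdot p$, chosen linearly in $p$.

Correcting linear functions in this way gives $C^{2,\alpha}$ boundary charts in which $\partial U=\{z_n=0\}$ and $b\cdot Dz_k=0$ on $\partial U$ for $k<n$. In such a chart, the even reflection of $w\in X$ belongs to $W^{2,q}$. An equation or inequality for $w$ becomes an interior one, with measurable uniformly elliptic coefficients and bounded drift.

Consequently the Krylov–Safonov inequalities and the estimate in (P) hold up to $\partial Y$. Chaining over the compact connected set $Y$ gives $s>0$ such that

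$$
\|w-\min w\|_{L^s(Y)}\le C\|f^+\|_{L^n(Y)}\quad\text{if }w\in X,\ a:D^2w\le f.\tag{3}
$$

**Lemma 1.** Let $a$ be admissible and $w\in X$.

(a) If $a:D^2w\le f-t\mathbf 1_B$, where $t\ge0$ and $B\subset Y$ is a ball of radius $\rho<1/2$, then $t\le C_\rho\|f^+\|_{L^n}$.

(b) If $a:D^2w+f=E$ is constant, then $\inf f\le E\le\sup f$ and $|E|+\operatorname{osc}w\le C\|f\|_{L^n}$.

*Proof.* Let $y_1$ be the center of $B$. The Aleksandrov estimate gives
$$w-\min w\ge\frac{t(\rho^2-|y-y_1|^2)}{2n\Lambda}-C\|f^+\|_{L^n}\quad\text{in }B.$$
Together with (3), this proves (a). Applying (a) to $\pm w$ gives the assertions about $E$. The Harnack inequality then bounds the oscillation. ∎

**Lemma 2.** For Hölder continuous $N$ and $f$ on $Y$, there is a unique pair $(w,E)\in X\times\mathbb R$ with
$$F(N+D^2w,y)+f=E,\qquad w(y_*)=0.\tag{4}$$
Solutions for two sets of data satisfy
$$|E-E'|+\|w-w'\|_\infty\le C(\|N-N'\|_\infty+\|f-f'\|_\infty).\tag{5}$$
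If $F$ is convex or concave, then $w\in C^{2,\alpha'}(Y)$ for some $\alpha'>0$.

If $n=2$, existence and uniqueness also hold for $F$ measurable in $y$ and bounded $N,f$. In that case (5) holds with $\|w-w'\|_{W^{2,q}}$ on the left.

*Proof.* Lemma 1(b) gives uniqueness and (5). On pairs with $w(y_*)=0$, put
$$T_t(w,E)=(1-t)\Delta w+tF(N+D^2w,\cdot)-E.$$
The linear oblique problem $T_0$ has index zero and is injective. It is therefore an isomorphism, in both Sobolev and Hölder spaces.

If $n=2$, Lemma 1 and (P) give
$$\|w-w'\|_{W^{2,q}}+|E-E'|\le C\|T_t(w,E)-T_t(w',E')\|_{L^q},$$
uniformly in $t\in[0,1]$. Since $T_t-T_{t'}$ is $C|t-t'|$-Lipschitz, the contraction principle carries surjectivity from $t=0$ to $t=1$ in finitely many steps.

If $F$ is convex, mollify it in $M$ and use the method of continuity in $C^{2,\alpha'}$. Linear Schauder theory and Lemma 1 give openness. Lemma 1 and (S) give closedness and allow the mollification to be removed. The concave case follows by changing signs. ∎

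Taking $N=D^2\zeta_p$ and $f=0$ solves (1), with $\chi_p=\zeta_p+w$. Both $H$ and $\chi_p$ are positively $1$-homogeneous in $p$, and

$$|H(p)-H(p')|+\|\chi_p-\chi_{p'}\|_\infty\le L|p-p'|.\tag{6}$$

For $n=2$, the map $p\mapsto\chi_p$ is also Lipschitz into $W^{2,q}(Y)$.

## 3. Viscosity solutions

An upper semicontinuous $u$ is a subsolution of $(P_\varepsilon)$ if, whenever $\psi\in C^2$ and $u-\psi$ has a local maximum on $\Omega_\varepsilon$ at $x$, at least one of the following holds:

- **(V1)** $F(D^2\psi(x),x/\varepsilon)+c(u(x),x,x/\varepsilon)\ge0$;
- **(V2)** $x\in\varepsilon\partial U$ and $b(x/\varepsilon)\cdot D\psi(x)\le0$;
- **(V3)** $x\in\partial\Omega$ and $u(x)\le g(x)$.

Supersolutions are defined symmetrically. A solution is a bounded function whose upper envelope $u^*$ is a subsolution and whose lower envelope is a supersolution. This is the relaxed formulation of [CIL, §7]. It allows holes to meet $\partial\Omega$ arbitrarily, and it includes all continuous solutions attaining $g$.

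Subsolutions of other inequalities on subsets of $\overline U$ or $\varepsilon\overline U$ are always understood with the alternative (V2). They may take the value $-\infty$.

**Existence.** Fix $\varepsilon$. There is $\varrho\in C^2(\overline U)$ with $b\cdot D\varrho>0$ on $\partial U$ and no critical point in $\varepsilon^{-1}\Omega_\varepsilon$. To construct it, following Fursikov and Imanuvilov, take a Morse function equal to $-\operatorname{dist}(\cdot,\partial U)$ near $\partial U$. Then move the finitely many relevant critical points far away along arcs in the connected unbounded set $U$.

For $k$, $C$ and $A$ chosen large in that order, $\pm A(C-e^{-k\varrho(x/\varepsilon)})$ are an ordered supersolution and subsolution. Perron's method gives a solution.

The substitution $u\mapsto-u$ replaces $F$ by $-F(-M,y)$ and preserves our assumptions. We therefore usually prove only the statements about subsolutions. We write $\limsup^*$ for the upper relaxed limit.

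**Lemma 3.** Let $v\le0$ be a subsolution of $\mathcal M^+(D^2v)+\ell\ge0$ on $\overline U$, where $\ell$ is constant. If $v$ vanishes somewhere, then $\ell\ge0$. If moreover $\ell=0$, then $v\equiv0$.

*Proof.* Suppose $\ell\le0$. By the strong maximum principle, either $v\equiv0$ or $v<0$ in $U$.

In the second case, take an interior ball $B_r(y_1)$ tangent to $\partial U$ at a zero $y_0$ of $v$. For large $k$ and small $\delta$, Hopf's barrier $\gamma=\delta(e^{-kr^2}-e^{-k|y-y_1|^2})$ lies above $v$ in $B_r(y_1)\setminus B_{r/2}(y_1)$. It is nonnegative outside $B_r(y_1)$, so it touches $v$ from above at $y_0$. There $\mathcal M^+(D^2\gamma)<0$ and $b\cdot D\gamma>0$, a contradiction.

Hence $v\equiv0$, which forces $\ell=0$. ∎

The next lemma permits Sobolev test functions. Its device for absorbing $L^q$ errors comes from [CCKS].

**Lemma 4.** Let $O$ be open, $f\in C(\overline U)$ and $\ell\in\mathbb R$. Let $\psi_j\in W^{2,q}_{\rm loc}(\overline U)$ satisfy $b\cdot D\psi_j=0$ and
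$$(F(D^2\psi_j,\cdot)+f-\ell)^+\to0\quad\text{in }L^q_{\rm loc}(\overline U).$$
Let $u_j$ be upper semicontinuous on $O\cap\overline U$, with $u_j-\psi_j$ locally uniformly bounded above. Suppose $u_j$ satisfies the subsolution test for $F(D^2u_j,y)+f\ge0$ at all points where $u_j-\psi_j\ge-L_j$, with $L_j\to\infty$.

Then $v=\limsup^*(u_j-\psi_j)$ is a subsolution of $\mathcal M^+(D^2v)+\ell\ge0$ on $O\cap\overline U$.

*Proof.* Otherwise there is $\gamma\in C^2$ such that $v-\gamma$ has a finite strict maximum at the center $y_0$ of a small closed ball $B$, with
$$\mathcal M^+(D^2\gamma)+\ell<0\ \text{ on }B,\qquad b\cdot D\gamma>0\ \text{ on }B\cap\partial U.$$

Choose smooth $\tilde\psi_j$ with $\tilde\psi_j-\psi_j\to0$ in $W^{2,q}$ and in $C^1$ on $B\cap\overline U$. Choose smooth $e_j\ge0$ with $\|e_j\|_{L^q(2B)}\to0$ and
$$e_j\ge F(D^2\tilde\psi_j,\cdot)+f-\ell\quad\text{on }B\cap\overline U.$$
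Solve $\mathcal M^+(D^2h_j)=-e_j$ in the full ball $2B$ with zero boundary values. By the Evans–Krylov and Caffarelli estimates [CC, Chs. 6–8], $h_j\in C^2(B)$ and $h_j\to0$ in $C^1(B)$.

Put $\Gamma_j=\tilde\psi_j+h_j+\gamma$. Along a subsequence, $u_j-\Gamma_j$ has local maxima at points tending to $y_0$, at which $u_j-\psi_j\to v(y_0)$. At these points
$$F(D^2\Gamma_j,\cdot)+f\le\ell+\mathcal M^+(D^2\gamma)<0.$$
Also $b\cdot D\Gamma_j>0$ on $B\cap\partial U$ for large $j$. This contradicts the subsolution test. ∎

**Lemma 5.** For each $R>0$ there are $R'>R+1$ and $C$ with the following property. Let $A>0$ and $y_0,y_1\in\overline U$ with $|y_1-y_0|\le R$. Let $v\le A$ be a subsolution of $\mathcal M^+(D^2v)+A\ge0$ on $B_{R'}(y_0)\cap\overline U$, with $v(y_0)=0$. Then
$$\sup_{B_1(y_1)\cap\overline U}v\ge-CA.$$

*Proof.* Otherwise take counterexamples $v_j,A_j$ with $R'=C=j$. By periodicity we may assume that the two points converge, to $y_0$ and $y_1$. Then $v=\limsup^*v_j/(jA_j)$ is a nonpositive subsolution of $\mathcal M^+(D^2v)\ge0$ on $\overline U$. It satisfies $v(y_0)=0$ and $v(y_1)\le-1$, contradicting Lemma 3. ∎

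## 4. Large-scale ellipticity and boundary values

In Sections 4–7 we assume $H\equiv0$.

**Proposition 6.** There is $\bar\lambda\in(0,1]$ with the following property. Let $K\ge0$ and $\varepsilon_j\to0$. Let $u_j$ be uniformly bounded subsolutions of $F(D^2u_j,x/\varepsilon_j)+K\ge0$ on $O\cap\varepsilon_j\overline U$, with $O$ open. Then $\bar u=\limsup^*u_j$ is a viscosity subsolution in $O$ of
$$\operatorname{tr}(D^2\bar u)^+-\bar\lambda\operatorname{tr}(D^2\bar u)^-+K\ge0.\tag{7}$$

*Proof.* Let a test function touch $\bar u$ from above at $x_0$, with gradient $p$ and Hessian $M$. We may assume that the least eigenvalue of $M$ is $-\mu<0$, with unit eigenvector $e$. Fix $\kappa>\lambda_{\max}(M)^+$. It suffices to prove
$$\mu\le C_0(\kappa+K),\tag{8}$$
with $C_0\ge1$ depending only on $U,b,\lambda,\Lambda$. Then (7) holds with $\bar\lambda=1/(nC_0)$.

Define
$$P_t(x)=(p-\mu te)\cdot(x-x_0)+\tfrac\kappa2|x-x_0|^2+\tfrac\mu2t^2.$$
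We have $P_t(x)=P(x)+\frac\mu2(e\cdot(x-x_0)-t)^2$, where $DP(x_0)=p$ and $D^2P=\kappa I-\mu e\otimes e>M$. So $\bar u(x)-P_t(x)$ has a strict local maximum at $(x,t)=(x_0,0)$.

Write $\varepsilon=\varepsilon_j$. Along a subsequence, the function
$$u_j(x)-P_t(x)-\varepsilon\chi_{DP_t(x)}(x/\varepsilon)$$
attains its maximum over a fixed neighborhood at points $(x_j,t_j)\to(x_0,0)$. Fix a large $j$. Put $y_0=x_j/\varepsilon$, $p_j=DP_{t_j}(x_j)$, $\tau=(t_j+e\cdot x_0)/\varepsilon$, and
$$v(y)=\varepsilon^{-2}\big[u_j(\varepsilon y)-u_j(x_j)\big]-\varepsilon^{-1}\big[\phi_{p_j}(y)-\phi_{p_j}(y_0)\big].$$
Then $v(y_0)=0$. Lemma 4, applied to a constant sequence, shows that $v$ is a subsolution of $\mathcal M^+(D^2v)+K\ge0$.

Compare the maximum with the value at $(\varepsilon y,t_j+\varepsilon s)$, where $|s|\le1$. By (6),
$$v(y)\le\tfrac\kappa2|y-y_0|^2+L\kappa|y-y_0|+\mu\big[-s(e\cdot y-\tau)+\tfrac12s^2+L|s|\big].\tag{9}$$

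Let $R=\lceil\sqrt n(L+3)\rceil$ and take $R'$ from Lemma 5. With $s=0$, (9) gives $v\le C_1\kappa$ on $B_{R'}(y_0)\cap\overline U$, where $C_1=R'^2/2+LR'$.

Choose $k\in\mathbb Z^n$ with $|k|\le R$ and $e\cdot k\ge L+3$. One of the points $y_1=y_0\pm k$ satisfies $|e\cdot y_1-\tau|\ge L+3$. With $s=\operatorname{sign}(e\cdot y_1-\tau)$, (9) gives
$$v\le C_1\kappa-\mu\quad\text{on }B_1(y_1)\cap\overline U.$$
Lemma 5 with $A=C_1\kappa+K$ now gives (8). ∎

**Proposition 7.** The solutions $u_\varepsilon$ are uniformly bounded for small $\varepsilon$. Along any sequence $\varepsilon_j\to0$, their upper and lower relaxed limits satisfy $\bar u=\underline u=g$ on $\partial\Omega$.

*Proof.* Suppose $g\le m$ on $O\cap\partial\Omega$. Define $z_\varepsilon=\max(u_\varepsilon^*,m)$ on $\Omega_\varepsilon$, and $z_\varepsilon=m$ on the rest of $\varepsilon\overline U$. This is a subsolution of $F+K\ge0$ on $O\cap\varepsilon\overline U$, with $K=\|c(m,\cdot,\cdot)\|_\infty$. Indeed, where $z_\varepsilon>m$, (V3) is excluded and $c\le K$. Where $z_\varepsilon=m$, any test function also touches the constant $m$.

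First take $O=\mathbb R^n$ and $m=\max g$. Suppose $S_j=\sup(z_{\varepsilon_j}-m)\to\infty$ along a sequence $\varepsilon_j\to0$. By Proposition 6, $\limsup^*(z_{\varepsilon_j}-m)/S_j$ satisfies (7) for every $K>0$, hence for $K=0$. It has compact support and maximum $1$, contradicting the maximum principle. This proves the upper bound.

Next take $x_0\in\partial\Omega$, $m>g(x_0)$ and a small ball $O$ about $x_0$. The function $z=\limsup^*z_{\varepsilon_j}$ satisfies (7) and equals $m$ outside $\overline\Omega$. Put $S(r)=\sup_{B_{4r}(x_0)}z$, so that $S(r)\to z(x_0)$ as $r\to0$. The weak Harnack inequality, which extends to semicontinuous supersolutions by inf-convolution, gives
$$(S(r)-m)\left(\frac{|B_r(x_0)\setminus\overline\Omega|}{|B_r|}\right)^{1/s}\le C\big(S(r)-z(x_0)+Kr^2\big)$$
for some $s>0$. The right side tends to $0$. Assumption 4 yields $z(x_0)=m$, so $\bar u(x_0)\le g(x_0)$.

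The lower bounds are symmetric. ∎

## 5. Identifying the limit equation

Let $\Phi=y+\eta$, where $\eta\in W^{2,q}(Y;\mathbb R^n)$ and $b\cdot D\Phi_k=0$ for each $k$. For a symmetric matrix $M$ and $w\in X$, put
$$Q=\tfrac12\Phi\cdot M\Phi+w=\tfrac12y\cdot My+My\cdot\eta+W,$$
where $W=\frac12\eta\cdot M\eta+w$ is periodic. Then $b\cdot DQ=0$ and
$$D^2Q=D\Phi^TMD\Phi+D^2w+\sum_k(M\Phi)_kD^2\Phi_k.\tag{10}$$

Fix a sequence $\varepsilon_j\to0$, and let $\bar u,\underline u$ be the relaxed limits of $u_{\varepsilon_j}$.

**Lemma 8.** Let $\psi$ be smooth, $x_0\in\Omega$, $p=D\psi(x_0)$ and $M=D^2\psi(x_0)$. Suppose there are $Q$ as above and $h\in C(Y)$ such that, for all $p_j\to p$ and $\xi_j\to\xi$,

(a) $\varepsilon_j^{-1}(\chi_{p_j+\varepsilon_j\xi_j}-\chi_{p_j})\to\xi\cdot\eta$ uniformly;

(b) $\varepsilon_j^{-1}F(D^2\phi_{p_j}+\varepsilon_jD^2Q,\cdot)\to h$ in $L^q_{\rm loc}(\overline U)$.

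If $\bar u-\psi$ has a local maximum at $x_0$, then $\max_Y[h+c(\bar u(x_0),x_0,\cdot)]\ge0$. If $\underline u-\psi$ has a local minimum there, then $\min_Y[h+c(\underline u(x_0),x_0,\cdot)]\le0$.

If $M=0$, these conclusions hold with $h=0$, without assuming (a) or (b).

*Proof.* We may assume that the maximum is strict. Put
$$\Psi_j(x)=\psi(x)+\varepsilon_j\chi_{D\psi(x)}(x/\varepsilon_j)+\varepsilon_j^2W(x/\varepsilon_j).$$
This function need not be smooth, and we will not differentiate it. Along a subsequence, $u_{\varepsilon_j}^*-\Psi_j$ attains its maximum $m_j$ over a fixed ball at points $x_j\to x_0$, with $m_j\to(\bar u-\psi)(x_0)$.

Write $x_j=z_j+\varepsilon_jy_j$ with $z_j\in\varepsilon_j\mathbb Z^n$ and, after passing to a further subsequence, $y_j\to y_0$. Set $p_j=D\psi(z_j)$. Locally uniformly in $y$,
$$D\psi(z_j+\varepsilon_jy)=p_j+\varepsilon_j(My+o(1)).$$
Taylor's formula and (a) therefore give
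$$\varepsilon_j^{-2}\big[\Psi_j(z_j+\varepsilon_jy)-\psi(z_j)\big]=\psi_j(y)+o(1),\qquad\psi_j:=\varepsilon_j^{-1}\phi_{p_j}+Q.\tag{11}$$

Define
$$u_j(y)=\varepsilon_j^{-2}\big[u^*_{\varepsilon_j}(z_j+\varepsilon_jy)-\psi(z_j)-m_j\big].$$
By (11), $v=\limsup^*(u_j-\psi_j)$ is nonpositive on $\overline U$ and vanishes at $y_0$.

Put $f=c(\bar u(x_0),x_0,\cdot)$, and fix $\delta>0$ and a ball. At points of this ball where $u_j-\psi_j\ge-1/\varepsilon_j$, we have $u^*_{\varepsilon_j}(z_j+\varepsilon_jy)\ge\bar u(x_0)-o(1)$. For large $j$, the function $u_j$ thus satisfies the subsolution test for $F+f+\delta\ge0$ at those points.

By (b), Lemma 4 applies on every ball with $\ell=\max_Y(h+f)+\delta$. Lemma 3 gives $\ell\ge0$. Let $\delta\to0$.

If $M=0$, take $Q=W=0$. Then (11) follows from (6), and (b) holds with $h=0$. ∎

## 6. Proof of Theorem A

We may assume that $F$ is convex, hence subadditive.

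### The first correctors are linear in the slope

We have $F(D^2(\phi_p+\phi_{p'}),y)\le0=F(D^2\phi_{p+p'},y)$. So the periodic function $z=\phi_p+\phi_{p'}-\phi_{p+p'}$ satisfies $a:D^2z\le0$ for an admissible $a$. By (3) it is constant, and by normalization it is zero.

Thus $\phi_p=p\cdot\Phi$, where $\Phi=(\phi_{e_1},\dots,\phi_{e_n})$. In particular $F(\pm D^2\phi_p,y)=0$. Using subadditivity in both directions, we obtain

$$F(M+D^2\phi_p(y),y)=F(M,y)\quad\text{for all }M,p,y.\tag{12}$$

### Part (i)

For Hölder $f$, let $E(M,f)$ be the constant in (4) with $N=D\Phi^TMD\Phi$. By (5), $E$ extends to continuous $f$. Define
$$\overline F(M,r,x)=E(M,c(r,x,\cdot)).$$
It is Lipschitz in $M$. By Lemma 1(b), it is nonincreasing in $r$ and continuous in $(r,x)$, uniformly in $M$.

To prove ellipticity, let $M'\ge0$ and choose a unit vector $e$ with $M'\ge\|M'\|e\otimes e$. The difference $z$ of the cell solutions for $M+M'$ and $M$ satisfies
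$$a:D^2z\le E(M+M',f)-E(M,f)-\lambda\|M'\||D\phi_e|^2.$$
The fields $D\phi_e$ with $|e|=1$ form a compact family of continuous periodic fields, none identically zero. Hence there is $\rho>0$ such that each satisfies $|D\phi_e|\ge\rho$ on some ball of radius $\rho$ in $U$. Lemma 1(a) gives $\lambda_0>0$ with
$$E(M+M',f)-E(M,f)\ge\lambda_0\|M'\|.\tag{13}$$

Fix $R$ with $\overline\Omega\subset B_R$. Adding $\delta(|x|^2-R^2)$ makes any subsolution of $\overline F=0$ strict. So the comparison principle holds [CIL, §§3 and 5.C].

Now apply Lemma 8, taking for $w$ the cell solution for $(M,f)$. Condition (a) holds by linearity. By (10) and (12), condition (b) holds with $h=E(M,f)-f$. Letting $f\to c(\bar u(x_0),x_0,\cdot)$ uniformly shows that $\bar u$ is a subsolution of $\overline F=0$. Likewise $\underline u$ is a supersolution.

Proposition 7 and comparison give $\bar u=\underline u$ on $\overline\Omega$. Since the sequence $\varepsilon_j$ was arbitrary, this proves (i).

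### Part (ii)

We freeze the second corrector at an auxiliary point and optimize over that point, in the spirit of the doubling method of Capuzzo-Dolcetta and Ishii. The constants below do not depend on $\delta\in(0,1]$.

Put $\tilde u=u+\delta(R^2-|x|^2)$. For $z\in\overline\Omega$, let $T_z$ be its second-order Taylor polynomial at $z$, and let $M_z=D^2\tilde u(z)$. Choose $A$ so that $G_z(\xi)=T_z(\xi)+A|\xi-z|^{2+\sigma}$ satisfies
$$|\xi-z|^{2+\sigma}\le G_z(\xi)-\tilde u(\xi)\le2A|\xi-z|^{2+\sigma}.\tag{14}$$

Inf-convolution in $y$ gives Lipschitz functions $f_z$ on $Y$ with
$$\|f_z-c(u(z),z,\cdot)\|_\infty\le\varepsilon,\qquad\|f_z-f_{z'}\|_\infty\le C|z-z'|^\sigma.$$
Let $w_z\in C^2(Y)$ be the cell solution for $(M_z,f_z)$. By (5) and (13),
$$\|w_z\|_\infty\le C,\qquad\|w_z-w_{z'}\|_\infty\le C|z-z'|^\sigma,\qquad E(M_z,f_z)\le-2\lambda_0\delta+C\varepsilon.$$

Define
$$\Psi(x,z)=G_z(\varepsilon\Phi(x/\varepsilon))+\varepsilon^2w_z(x/\varepsilon)+\varepsilon^3\omega(x/\varepsilon).$$
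Let $(x,z)$ maximize $u^*_\varepsilon(x)-\Psi(x,z)$ over $\Omega_\varepsilon\times\overline\Omega$, and put $d=|\varepsilon\Phi(x/\varepsilon)-z|$. We have $\Psi(x,z)\le\Psi(x,x)$ and $\varepsilon\Phi(x/\varepsilon)=x+O(\varepsilon)$. So (14) gives
$$d^{2+\sigma}\le C\varepsilon^{2+\sigma}+C\varepsilon^2(d+\varepsilon)^\sigma.$$
Hence $d+|x-z|\le C\varepsilon$, and $D^2G_z=M_z+O(\varepsilon^\sigma)$ at $\varepsilon\Phi(x/\varepsilon)$.

Suppose $u_\varepsilon^*(x)>\max(u(x),u(z))$, and use $\Psi(\cdot,z)$ as a test function. Then (V3) fails. So does (V2), since $b\cdot D_x\Psi=\varepsilon^2$ on $\varepsilon\partial U$. Identity (12) removes the term of order $\varepsilon^{-1}$ from $D_x^2\Psi$, so
$$F(D_x^2\Psi,x/\varepsilon)+c(u^*_\varepsilon(x),x,x/\varepsilon)\le E(M_z,f_z)+C\varepsilon^\sigma\le-2\lambda_0\delta+C\varepsilon^\sigma.$$
Taking $\delta=C_1\varepsilon^\sigma$ with $C_1$ large makes (V1) fail too, a contradiction.

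Therefore $u^*_\varepsilon(x)\le\max(u(x),u(z))\le\Psi(x,z)+C\varepsilon$. By maximality, every $x'\in\Omega_\varepsilon$ satisfies
$$u_\varepsilon(x')\le\Psi(x',x')+C\varepsilon\le u(x')+C\varepsilon^\sigma.$$
The lower bound is symmetric, because (12) and (13) are preserved by the change of sign.

### Part (iii)

Here $u=p\cdot x$. Suppose the error is $o(\varepsilon_j)$ along a sequence. Take $z_j\in\varepsilon_j\mathbb Z^n$ converging to a point of $\Omega$. Then
$$u_j(y)=\varepsilon_j^{-1}\big[u^*_{\varepsilon_j}(z_j+\varepsilon_jy)-p\cdot z_j\big]\to p\cdot y$$
locally uniformly. Lemma 4 with $\psi_j=\phi_p$ shows that $-\chi_p$ is a subsolution of $\mathcal M^+\ge0$. By Lemma 3 it is constant. Thus $b\cdot p\equiv0$, a contradiction. ∎

## 7. Proof of Theorem B

### Part (i)

**Step 1: if $p\neq0$, then $D^2\phi_p\neq0$ almost everywhere.** Otherwise (P) shows that $\phi_p$ is affine, so $b\cdot p\equiv0$.

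A component of $\partial U$ projects to a simple closed curve in the torus. If that curve were noncontractible, the component would separate the plane while staying within bounded distance of a line. The connected periodic set $U$ cannot lie on one side of such a curve.

So the component is a closed curve. At a maximum of $p\cdot y$ on it, $p$ is parallel to $\nu$. Hence $b\cdot p\ne0$ there, a contradiction.

**Step 2: linearization.** For $p\neq0$, Step 1 lets us define the admissible field
$$a_p(y)=D_MF(D^2\phi_p(y),y).$$
Suppose $N_j$ and $N_j'$ both tend to $D^2\phi_p$ locally in measure. Integrating $D_MF$ along the segment between them, with the convention $D_MF(0,y)=I$, gives admissible $a_j$ with
$$F(N_j',\cdot)-F(N_j,\cdot)=a_j:(N_j'-N_j),\qquad a_j\to a_p\ \text{locally in measure}.\tag{15}$$

Let $p_j\to p$ and $\xi_j\to\xi$, and put
$$\vartheta_j=\varepsilon_j^{-1}(\phi_{p_j+\varepsilon_j\xi_j}-\phi_{p_j}).$$
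The periodic parts $\vartheta_j-\xi_j\cdot y$ are bounded in $W^{2,q}(Y)$. By (15), $a_j:D^2\vartheta_j=0$ with $a_j\to a_p$ boundedly in measure. Every weak limit $\vartheta$ therefore satisfies
$$a_p:D^2\vartheta=0,\qquad b\cdot D\vartheta=0,$$
and $\vartheta-\xi\cdot y$ is periodic and vanishes at $y_*$.

By Lemma 1 this linear problem has only one solution. It thus has the form $\xi\cdot\Phi^p$, and the whole sequence converges in $C^1$. This is condition (a) of Lemma 8, with $\Phi=\Phi^p$.

**Step 3: the effective matrix.** By the measurable case of Lemma 2, the problem
$$a_p:\big((D\Phi^p)^TMD\Phi^p+D^2w\big)=\bar a(p):M,\qquad w\in X,\tag{16}$$
defines a symmetric matrix $\bar a(p)$. The proof of (13) shows that it is positive definite. It is $0$-homogeneous because $a_{tp}=a_p$ for $t>0$.

If $p_j\to p\neq0$, then $a_{p_j}\to a_p$ in measure. The compactness and uniqueness argument of Step 2 gives $\Phi^{p_j}\to\Phi^p$ in $C^1$. Applied to (16), it then gives $\bar a(p_j)\to\bar a(p)$.

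By (10) and (16), $a_p:D^2Q=\bar a(p):M$. So (15) and dominated convergence give condition (b) of Lemma 8, with $h=\bar a(p):M$. That lemma, including its case $M=0$, shows that $\bar u$ is a subsolution and $\underline u$ a supersolution of (2).

**Step 4: comparison.** We use the quartic penalty familiar from the work of Evans–Spruck and Chen–Giga–Goto. Suppose $m=\max(\bar u-\underline u)>0$, and let $(x_k,x_k')$ maximize
$$\bar u(x)-\underline u(x')-k|x-x'|^4.$$
By Proposition 7, along a subsequence both points tend to some $x_0\in\Omega$. Moreover $\bar u(x_k)\to r$ and $\underline u(x_k')\to r'$, with $r-r'=m$.

We claim that
$$c(\bar u(x_k),x_k)\ge c(\underline u(x_k'),x_k').$$
If $x_k\ne x_k'$, the theorem of sums [CIL, Theorem 3.2] gives limiting jets with the same nonzero gradient $p$ and with Hessians $M\le M'$. The claim follows from $\bar a(p):M\le\bar a(p):M'$. If $x_k=x_k'$, the test functions have zero gradient and Hessian. Then the left side is nonnegative and the right side is nonpositive.

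In the limit $c(r,x_0)\ge c(r',x_0)$, contradicting strict monotonicity. Hence $\bar u=\underline u$. The same argument proves uniqueness for (2), and (i) follows.

### Part (ii)

Take circular holes and $b=\nu$. Let $\phi_p=p\cdot\Phi$ be the smooth correctors of the Laplacian. Write $\langle\cdot\rangle$ for the average over $Y$, and let $A$ be the positive definite matrix $A_{kl}=\langle D\Phi_k\cdot D\Phi_l\rangle$.

With $Z=D^2\Phi_1$ and the Frobenius norm, define
$$F(M,y)=\frac{\operatorname{tr}M}{1+\delta\,Z(y):M/|M|},\qquad F(0,y)=0.$$
For small $\delta>0$ we have $D_MF=I+O(\delta)$. Also $F$ vanishes exactly when $\operatorname{tr}M=0$, so it has the same first correctors as the Laplacian. Thus (i) applies.

Here $a_p=I/m_p$, where $m_p=1+\delta Z:D^2\phi_p/|D^2\phi_p|$, and $\Phi^p=\Phi$. Multiplying (16) by $m_p$ and averaging gives $\bar a(p)=A/\langle m_p\rangle$. In particular,
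$$\bar a(\pm e_1)=\frac{A}{1\pm\delta\langle|Z|\rangle}.$$
These two matrices differ, by Step 1.

### Part (iii)

Keep the same $U,b,\Phi,A$. Choose $\varepsilon_j\to0$ with $\varepsilon_j/j\ge e^{20}(j+1)\varepsilon_{j+1}$. There is then a smooth $\theta:(0,\infty)\to[1,2]$ with $|t\theta'(t)|\le1/10$ such that, on $[\varepsilon_j/j,\,j\varepsilon_j]$, it equals $1$ for odd $j$ and $2$ for even $j$. Define
$$F(M)=\theta\big(|\operatorname{tr}M|/|M|\big)\operatorname{tr}M,$$
with $F=0$ on traceless matrices. Off that hyperplane, with $t=|\operatorname{tr}M|/|M|$,
$$DF(M)=\theta(t)I+t\theta'(t)\left(I-\frac{(\operatorname{tr}M)M}{|M|^2}\right).$$
Its eigenvalues lie in $[1/2,3]$. So $F$ is uniformly elliptic and homogeneous, and it is compatible, with the correctors $p\cdot\Phi$.

Build $Q$ from the Laplacian's cell problem, so that $\Delta Q=A:M$. If $A:M\ne0$, then
$$\varepsilon_j^{-1}F(D^2\phi_{p_j}+\varepsilon_jD^2Q)=\theta\left(\frac{\varepsilon_j|A:M|}{|D^2\phi_{p_j}+\varepsilon_jD^2Q|}\right)A:M.$$
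If $A:M=0$, the left side vanishes.

Let $p_j\to p\neq0$. By Step 1, at almost every point the argument of $\theta$ eventually lies in $[\varepsilon_j/j,j\varepsilon_j]$. So Lemma 8 applies with $h=A:M$ along odd $j$, and with $h=2A:M$ along even $j$.

Take $\Omega=B_1$, $c=1-r$ and $g=0$. By Step 4, the two subsequences converge to the classical solutions of
$$kA:D^2u+1-u=0\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1,$$
for $k=1$ and $k=2$ respectively. A common solution would satisfy $u\equiv1$, contradicting the boundary condition. ∎

## 8. Proof of Theorem C

### Part (i)

Suppose $u_{\varepsilon_j}\to u\in C(\overline\Omega)$ uniformly. We first show that, for smooth $\psi$,

$$H(D\psi)\ge0\ \text{ at interior maxima of }u-\psi,\qquad H(D\psi)\le0\ \text{ at interior minima}.\tag{17}$$

Consider a strict local maximum, and let $p$ be the gradient of $\psi$ there. Let $m_j$ be the nearby maximum of $u^*_{\varepsilon_j}-\psi-\varepsilon_j\chi_p(\cdot/\varepsilon_j)$. As in Lemma 8, it is attained at $z_j+\varepsilon_jy_j$, with $z_j\in\varepsilon_j\mathbb Z^n$ and $y_j\to y_0$. Put
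$$u_j(y)=\varepsilon_j^{-1}\big[u^*_{\varepsilon_j}(z_j+\varepsilon_jy)-\psi(z_j)-m_j\big].$$
Then $\limsup^*(u_j-\phi_p)$ is nonpositive and vanishes at $y_0$. For every $\delta>0$, the functions $u_j$ are eventually subsolutions of $F+\delta\ge0$ on any fixed ball. Lemmas 4 and 3 give $H(p)+\delta\ge0$. Minima are symmetric, so (17) holds.

After a change of sign, we may assume $H(p)>0$ for some $p$. Choose $0<\delta<|p|$ with $H>0$ on $\overline B_\delta(p)$. Let $x_0$ minimize $p\cdot x$ over $\overline\Omega$, so that $p/|p|$ is the inner normal at $x_0$. Set
$$g(x)=|x-x_0|^2,\qquad h(x)=p\cdot(x-x_0)-\delta|x-x_0|.$$
Since $\partial\Omega$ is $C^1$, we have $h\le0$ on $\partial\Omega\cap B_r(x_0)$ for some $r>0$. So $\psi_k=r^2\tanh(kh)$ satisfies $\psi_k\le g$ on $\partial\Omega$. By homogeneity, $H(D\psi_k)>0$ in $\Omega$.

If $u=g$ on $\partial\Omega$, then (17) gives $u\ge\psi_k$. Letting $k\to\infty$ yields $u(x_0+tp)\ge r^2$ for all small $t>0$. This contradicts continuity, since $u(x_0)=0$.

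### Part (ii)

Write $F=a(y):M$. Then $\phi_p=p\cdot\Phi$, with $a:D^2\Phi_k=\beta_k$. For $\psi\in C^2(\mathbb R^n)$, the function
$$\Psi_\varepsilon(x)=\psi(\varepsilon\Phi(x/\varepsilon))+\varepsilon^2\omega(x/\varepsilon)$$
satisfies
$$\Psi_\varepsilon=\psi+O(\varepsilon),\qquad b\cdot D\Psi_\varepsilon=\varepsilon,\qquad a:D^2\Psi_\varepsilon=\varepsilon^{-1}\beta\cdot D\psi+O(1).$$

Suppose $\beta\cdot D\psi<0$ on $\overline\Omega$. At a positive local maximum of $u_\varepsilon^*-\Psi_\varepsilon$, monotonicity bounds $c$ above independently of $\varepsilon$. So for small $\varepsilon$, both (V1) and (V2) fail there, and (V3) must hold. Taking $\psi=C-\beta\cdot x$ with $C$ large, and arguing symmetrically from below, gives a uniform bound $|u_\varepsilon|\le S$.

Let $x_0$ satisfy the exit condition, and put $x_1=x_0+\tau(x_0)\beta$. Given $\delta>0$, choose $T\in(\tau(x_0),\tau(x_0)+1)$ such that $x_0+T\beta\notin\overline\Omega$ and $g<g(x_1)+\delta$ on $\partial\Omega\cap[x_0,x_0+T\beta]$.

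In the coordinates $x=x_0+t\beta+x'$ with $x'\perp\beta$, put
$$\psi=g(x_1)+\delta+\delta(T-t)+k\big(|x'|^2+\max(-t,0)^3\big).$$
Then $\beta\cdot D\psi\le-\delta$. For large $k$ we have $\psi>g$ on $\partial\Omega\cap\{t\le T\}$, and $\psi>S$ on $\overline\Omega\cap\{t=T\}$. Hence $u^*_\varepsilon\le\Psi_\varepsilon$ on $\Omega_\varepsilon\cap\{t\le T\}$ for small $\varepsilon$.

This gives $\bar u(x_0)\le g(x_1)+\delta(1+T)$. Letting $\delta\to0$ and arguing symmetrically, we obtain $\bar u(x_0)=\underline u(x_0)=g(x_1)$. In a convex domain every interior point satisfies the exit condition, so the convergence is locally uniform. ∎

**Corollary.** If $\lambda<\Lambda$, the Pucci operator $\mathcal M^+$ is incompatible for every $U$ and $b$. So Theorem C(i) applies to it, however small the holes are.

*Proof.* Compatibility and (12) would give $\mathcal M^+(\pm D^2\phi_p)=0$, hence $D^2\phi_p=0$. Then $b\cdot p\equiv0$ for every $p$, which is impossible. ∎

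## References

- [AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.
- [BLP] A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
- [BSR] J. da S. Bessa, J. V. da Silva, G. C. Ricarte, Universal regularity estimates for solutions to fully nonlinear elliptic equations with oblique boundary data, arXiv:2402.17899.
- [CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
- [CCKS] L. Caffarelli, M. Crandall, M. Kocan, A. Święch, On viscosity solutions of fully nonlinear equations with measurable ingredients, *Comm. Pure Appl. Math.* 49 (1996).
- [CIL] M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).
- [CK] S. Choi, I. Kim, Homogenization of oblique boundary value problems, arXiv:1911.06909.
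- [CS] S. Chatterjee, P. E. Souganidis, Convergence of deterministic growth models, arXiv:2108.00538.
- [E] L. C. Evans, Periodic homogenisation of certain fully nonlinear partial differential equations, *Proc. Roy. Soc. Edinburgh A* 120 (1992).
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [JKO] V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
- [JZ] W. Jing, Y. Zhang, On the periodic homogenization of elliptic equations in non-divergence form with large drifts, arXiv:2302.01157.
- [KL] S. Kim, K.-A. Lee, Higher order convergence rates in theory of homogenization I: equations of non-divergence form, arXiv:1410.6323.
- [LY] K.-A. Lee, M. Yoo, The viscosity method for the homogenization of soft inclusions, arXiv:1111.2398.
- [LZ] D. Li, K. Zhang, Regularity for fully nonlinear elliptic equations with oblique boundary conditions, arXiv:1901.06135.
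- [Sa] M. V. Safonov, On the boundary value problems for fully nonlinear elliptic equations of second order, Mathematics Research Report, Australian National University, 1994.
- [ST] T. Sprekeler, H. V. Tran, Analytical and numerical periodic homogenization of Hamilton–Jacobi–Bellman and Isaacs equations in a $W^{2,p}$ Cordes framework, arXiv:2610.17142.
- [WXZ] L. Wang, Q. Xu, P. Zhao, Quantitative estimates for homogenization of nonlinear elliptic operators in perforated domains, arXiv:2001.06317.
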